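\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Global existence and relaxation of non-decaying helical solutions of the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Helical solutions of the 3 dimensional Navier-Stokes equations are known to be global when the energy or the total vorticity in one period is finite. We solve the helical Cauchy problem in $\R^3$ with no decay and no smallness assumption. (1) Every bounded helical datum, and more generally every uniformly locally square integrable one, generates a unique global helical solution. It is smooth for $t>0$ and stays bounded as $t\to\infty$ (Theorems \ref{th1} and \ref{th2}). (2) This solution approaches an explicit solution of the heat equation, uniformly in space, at the rate $t^{-1/2}$ (Theorem \ref{th3}). A pointwise form of the last result gives convergence to a Lamb-Oseen vortex when the vorticity is integrable. The main step is to show that the energy density, averaged at a scale fixed by the datum, is a subsolution of the heat equation.
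\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\p_tu+(u\cdot\na)u+\na p-\Delta u=0\quad\text{in }\R^3\times(0,\infty),\\
&\na\cdot u=0,\qquad u|_{t=0}=u_0,
\end{aligned}
\right.
\end{equation}
for helical flows. Write $x=(x',z)$ and $r=|x'|$, and let $e_r,e_\theta,e_z$ be the cylindrical frame. Let $R_\alpha$ be the rotation by the angle $\alpha$ about the $z$ axis, and let $S_\alpha x=R_\alpha x+\kappa\alpha e_z$ with $\kappa\ne0$. A vector field $u$ is \emph{helical} if
\begin{equation}\label{hel}
u(S_\alpha x)=R_\alpha u(x)\qquad\text{for all }\alpha\in\R.
\end{equation}
After a scaling and a reflection we may take $\kappa=1$. Helical fields are then defined on the periodic slab $\Omega=\R^2\times\T$, where $\T=\R/2\pi\Z$. They have three components and nontrivial vortex stretching. Our question is the following.

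\medskip
\centerline{\it Does a bounded helical flow exist for all time, and does it stay bounded?}
\medskip

The existing global theory of helical flows requires a bounded cross section or decay as $r\to\infty$. Mahalov, Titi and Leibovich \cite{MTL} proved global well-posedness in a circular pipe. Jiu, Lopes Filho, Niu and Nussenzveig Lopes \cite{JLNN} treated data in $H^1(\Omega)$. Vila \cite{V} proved the stability of the Oseen vortex under helical perturbations of finite energy. Gancedo and Hidalgo-Torn\'e obtained global well-posedness for a helical vortex filament \cite{GH1} and, very recently, for all helical vorticities in $L^1(\Omega)$ \cite{GH2}. The constructions of global weak solutions with infinite energy in \cite{LR,KT,BKT} do not cover all bounded helical data either, since they ask for some decay of the datum or of its oscillation.

For planar flows, bounded data give global solutions by a theorem of Giga, Matsui and Sawada \cite{GMS}, with upper bounds that grow in time; see also \cite{Z2,Ga}. On the two dimensional cylinder $\R\times\T$, Gallay and Slijep\v{c}evi\'c \cite{GS} proved uniform boundedness and described the large time behavior. These works use the maximum principle for the vorticity, which helical flows do not have.

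Our first theorem answers both parts of the question. We use the norm
\[
\|f\|_{\ul}=\sup_{j\in\Z^2}\|f\|_{L^2(Q_j)},\qquad Q_j=\big(j+[-\tfrac12,\tfrac12)^2\big)\times\T .
\]
The notion of mild solution is recalled in Section 2.

\begin{theorem}\label{th1}
Let $u_0\in L^\infty(\R^3)$ be helical and divergence free, and let $M\ge1$ satisfy $\|u_0\|_{\ul}\le M$. Then the mild solution of \eqref{NS} is global, and for all $t>0$
\begin{equation}\label{main}
\|u(t)\|_{\ul}\le CM^3,\qquad \|u(t)\|_{L^\infty}\le C_M(1+t^{-1/2}).
\end{equation}
Here $C$ is absolute and $C_M$ depends only on $M$. In particular, $\sup_{t\ge0}\|u(t)\|_{L^\infty}$ is bounded in terms of $\|u_0\|_{L^\infty}$.
\end{theorem}

\begin{remark}
No condition is placed on the vorticity or on the component of $u_0$ along the helices. The constant $C_M$ comes from a compactness argument and is not explicit.
\end{remark}

Since only the local energy of $u_0$ enters \eqref{main}, we can also admit unbounded data.

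\begin{theorem}\label{th2}
Let $u_0$ be helical and divergence free, with $\|u_0\|_{\ul}\le M$ and $M\ge1$. There is exactly one helical field $u$ on $\R^3\times(0,\infty)$ such that
\begin{itemize}
\item[(i)] for each $t_0>0$, $u(t_0)$ is bounded and $u$ is a mild solution on $[t_0,\infty)$;
\item[(ii)] $\sup_{0<t<1}\|u(t)\|_{\ul}<\infty$, and $u(t)\to u_0$ in $L^2_{loc}$ as $t\to0$.
\end{itemize}
This solution is smooth for $t>0$ and satisfies \eqref{main}.
\end{theorem}

\begin{remark}
The data in \cite{GH1,GH2} may fail to be locally square integrable, so Theorem \ref{th2} does not contain the local theory of those papers. It applies to any helical solution from a time at which the velocity is bounded.
\end{remark}

Next we describe the solution for large time. For a function $f$ on $\Omega$ put
\[
\bar f(x')=\frac1{2\pi}\int_\T f(x',z)\,dz,\qquad \tilde f=f-\bar f .
\]

\begin{theorem}\label{th3}
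Let $u$ be the solution in Theorem \ref{th2}. For all $t\ge1$ and $0<\lambda<1$,
\begin{equation}\label{relax}
\|u(t)-e^{t\Delta}\bar u_0\|_{L^\infty}+\|\na u(t)\|_{L^\infty}\le C_M\,t^{-1/2},
\qquad \|\tu(t)\|_{L^\infty}\le C_{M,\lambda}\,e^{-\lambda t}.
\end{equation}
\end{theorem}

\begin{remark}
The speed therefore obeys an asymptotic maximum principle:
\[
\|u(t)\|_{L^\infty}\le\|\bar u_0\|_{L^\infty}+C_Mt^{-1/2}.
\]
The rate for $\na u$ is optimal, because $u_0=e_\theta$ gives the solution $e^{t\Delta}e_\theta$, a nonconstant function of $x'/\sqrt t$. The helical solution $e^{-t}(\cos z,\sin z,0)$ shows that $\lambda>1$ is impossible.
\end{remark}

The convergence is faster if $\tu_0$ decays, however $\bar u_0$ behaves.

\begin{theorem}\label{th4}
Let $u$ be the solution in Theorem \ref{th1}. There is a constant $C$, depending only on $\|u_0\|_{L^\infty}$, such that for $t\ge1$
\begin{equation}\label{pointwise}
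|u(x,t)-e^{t\Delta}\bar u_0(x')|\le C\int_\Omega\frac{|\tu_0(y)|^2}{(|x'-y'|+\sqrt t)^3}\,dy+Ce^{-t/2}.
\end{equation}
If moreover $\omega_0=\curl u_0\in L^1(\Omega)$, the right side is $O(t^{-3/2})$, and there is a constant $c$ such that
\begin{equation}\label{oseen}
\lim_{t\to\infty}\sqrt t\,\Big\|u(t)-ce_z-\frac{\Gamma}{2\pi r}\big(1-e^{-r^2/(4t)}\big)e_\theta\Big\|_{L^\infty}=0,
\qquad\Gamma=\int_{\R^2}\bar\omega_0^z\,dx'.
\end{equation}
\end{theorem}

\begin{remark}
The limit \eqref{oseen} is a helical counterpart, for the velocity, of the planar theorem of Gallay and Wayne \cite{GW}. For perturbations of finite energy, convergence to the Oseen vortex is due to Vila \cite{V}.
\end{remark}

Let us describe the proofs and where their ingredients come from. The starting point is the argument of Carrillo, Pan, Zhang and Zhao \cite{CPZZ} for the vanishing of steady D-solutions in a slab. A radial cut-off function sees only the component $u^r$. For periodic axially symmetric flows this component has zero vertical mean, so the Poincar\'e inequality in $z$ and an estimate of the pressure control the energy flux. The zero mean property was also used by Lei, Ren and Zhang \cite{LRZ} for ancient axially symmetric solutions. Han, Wang and Xie \cite{HWX} observed it for helical flows, and proved that bounded steady helical flows are constant.

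In those Liouville theorems a global bound on the solution is assumed, whereas here it has to be proved. We show that the flux through a radial weight of width $1/\ve$ is at most $C(\ve E)^{1/2}$ times the dissipation, where $E$ is the largest average of $|u|^2$ at that scale. Much energy may collect near the axis, but a radial weight is flat there, and this produces the small factor $\ve^{1/2}$. For $\ve\approx M^{-2}$ the averaged energy is then a subsolution of the heat equation. Adapting the width of a weight to the size of the datum is an idea of Zelik \cite{Z1}, and bounds of the flux by the dissipation are central in \cite{GS}.

We pass from the local energy to the maximum norm by the blow-up method of Koch, Nadirashvili, Seregin and \v{S}ver\'ak \cite{KNSS}. For large time we use the flux estimate again, now for $u-e^{t\Delta}\bar u_0$. This makes $\na u$ small, and the Poincar\'e inequality then forces $\tu$ to decay exponentially.

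Throughout, $A\ls B$ means $A\le CB$ with an absolute constant, and $C_M$ is a constant depending only on $M$. Balls in $\R^3$ and discs in $\R^2$ are denoted by $B$ and $B'$. Integrals with no domain are over $\Omega$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. We write $\langle y\rangle=(1+|y|^2)^{1/2}$, and $|\cdot|_{op}$ is the operator norm of a matrix. Sections 2 to 5 contain the proofs of the four theorems, in order.

\section{Proof of Theorem \ref{th1}}

Let $\mathbb P$ be the Leray projection and $K(\cdot,t)$ the kernel of $e^{t\Delta}\mathbb P\na\cdot$ on $\R^3$. It satisfies $|K(x,t)|\ls(|x|+\sqrt t)^{-4}$. A \emph{mild solution} on $[0,T)$ is a field $u$, bounded on $\R^3\times[0,T']$ for each $T'<T$, with
\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0-\int_0^tK(t-s)*(u\otimes u)(s)\,ds .
\end{equation}
We use the standard local theory; see \cite{GIM} and \cite[Section 4]{KNSS}.

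\begin{proposition}\label{local}
Let $u_0\in L^\infty(\R^3)$ be divergence free.
\begin{itemize}
\item[(a)] There is a unique mild solution on a maximal interval $[0,T_*)$. It exists, and is bounded by $2\|u_0\|_{L^\infty}$, at least up to time $c\|u_0\|_{L^\infty}^{-2}$. If $T_*<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T_*$.
\item[(b)] The solution is smooth for $t>0$. If $|u|\le N$ on $\R^3\times[s,t]$, then
\[
\|\na^k\p_t^lu(t)\|_{L^\infty}\le C_{k,l}N\big(N+(t-s)^{-1/2}\big)^{k+2l}.
\]
\item[(c)] It solves \eqref{NS} with a pressure $p(t)\in BMO(\R^3)$.
\end{itemize}
\end{proposition}

Let $u_0$ be as in Theorem \ref{th1}. By uniqueness $u(t)$ is helical. For $t>0$ the field $\na p$ is bounded and periodic in $z$, so $p(x+2\pi e_z,t)-p(x,t)$ does not depend on $x$. This difference is zero, because averages of a $BMO$ function over unit balls grow at most logarithmically. Hence $p$ is defined on $\Omega$, it grows at most linearly, and $\tilde p$ is bounded.

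\subsection{Vertical means and an $L^2$ estimate of $p$}

Let $u$ be smooth, helical and divergence free. Averaging \eqref{hel} in $z$ shows that $\bar u$ is axially symmetric. Its horizontal part is divergence free, so it has zero flux through each circle $\{|x'|=r\}$. Therefore
\begin{equation}\label{zero}
\bar u=\bar u^\theta(r)e_\theta+\bar u^z(r)e_z,\qquad
u\cdot\na\phi=\tu\cdot\na\phi\quad\text{if }\phi=\phi(r).
\end{equation}
Likewise the vertical means of $|u|^2$ and $|\na u|^2$ are radial. We will often use the Poincar\'e inequality
\begin{equation}\label{poin}
\int_\T|\tilde f|^2dz\le\int_\T|\p_zf|^2dz .
\end{equation}

Three elementary consequences of the symmetry are collected in the next lemma, which is proved in the Appendix. For $\rho\ge0$ let $A_\rho=\{|r-\rho|<2\}\times\T$.

\begin{lemma}\label{geom}
Let $g$ be a locally Lipschitz function with $g\circ S_\alpha=g$ for all $\alpha$.
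\begin{itemize}
\item[(a)] If $j\in\Z^2$ and $1\le n\le1+|j|$, then
\[
n\int_{Q_j}g^2\le2\int_{W\times\T}g^2,\qquad W=\big\{x':\ \big|r-|j|\big|<1,\ |x'-j|<\pi n\big\}.
\]
\item[(b)] If $x\in\R^3$ and $0<\rho\le1$, then $\int_{B(x,\rho)}g^2\ls\rho\|g\|_{\ul}^2$.
\item[(c)] If $g=0$ outside $A_\rho$, then $\|g\|_4^2\ls(1+\rho)^{-1/2}\|g\|_2\|g\|_{H^1(\Omega)}$.
\end{itemize}
\end{lemma}

Only the part $\tilde p$ of the pressure will enter our estimates. It depends on the velocity in an almost local way.

\begin{lemma}\label{press}
Let the function $q$ and the symmetric matrix field $F$ be smooth and bounded on $\Omega$, with $\bar q=0$, $\bar F=0$ and $-\Delta q=\p_a\p_bF_{ab}$. Let $m=m(x')\in L^2(\R^2)$ be smooth and positive, with $|\na m|\le m/10$ and $|\na^2m|_{op}\le m/100$. Then
\begin{equation}\label{pw}
\|mq\|_2\le2\|mF\|_2 .
\end{equation}
Consequently, for every $j\in\Z^2$,
\begin{equation}\label{pc}
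\|q\|_{L^2(Q_j)}\ls\sum_{k\in\Z^2}e^{-|j-k|/10}\|F\|_{L^2(Q_k)} .
\end{equation}
\end{lemma}

\begin{proof}
By the product rule,
\[
-\Delta(mq)=\p_a\p_b(mF_{ab})-2\p_a(F_{ab}\p_bm+q\p_am)+F_{ab}\p_a\p_bm+q\Delta m .
\]
Each product here lies in $L^2(\Omega)$ and has zero vertical mean. So its Fourier transform on $\R^2\times\Z$ vanishes for $|\xi|<1$. Dividing by $|\xi|^2$ and using Plancherel's theorem, we get
\[
\|mq\|_2\le\|mF\|_2+\big(\tfrac15+\tfrac1{50}\big)\big(\|mF\|_2+\|mq\|_2\big).
\]
This gives \eqref{pw}. For \eqref{pc} take $m=\exp(-\langle(x'-j)/10\rangle)$. This weight is admissible because $|\na\langle y\rangle|\le1$ and $0\le\na^2\langle y\rangle\le I$.
\end{proof}

The lemma applies to $q=\tilde p$ and $F=f$, where
\begin{equation}\label{deff}
f=(u\otimes u)^\sim=(u\otimes\tu+\tu\otimes\bar u)^\sim .
\end{equation}

\subsection{Boundedness of the local energy: $\|u(t)\|_{\ul}\ls M^3$}

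For $0<\ve\le1/20$ let $\chi_\ve(x')=c_0\ve^2\exp(-\langle\ve x'\rangle)$, where $c_0$ is chosen so that $\int_{\R^2}\chi_\ve=1$. For $y\in\R^2$ define the radial weight
\[
\phi_{\ve,y}(x')=\frac1{2\pi}\int_0^{2\pi}\chi_\ve(x'-R_\alpha y)\,d\alpha .
\]
Both $\phi=\chi_\ve(\cdot-y)$ and $\phi=\phi_{\ve,y}$ satisfy
\begin{equation}\label{w1}
|\na\phi|\le\ve\phi,\qquad|\na^2\phi|_{op}\le\ve^2\phi .
\end{equation}
In particular $m=\phi^{1/2}$ is admissible in Lemma \ref{press}. The gradient of $\phi_{\ve,y}$ vanishes at the origin. Integrating its Hessian along a ray when $r\le1/\ve$, we find
\begin{equation}\label{w2}
|\na\phi_{\ve,y}|\le3\ve^2\min\{r,1/\ve\}\,\phi_{\ve,y}.
\end{equation}

Define the averaged energy and dissipation by
\[
\cE(y,t)=\int\chi_\ve(x'-y)|u|^2dx,\qquad\cD(y,t)=\int\chi_\ve(x'-y)|\na u|^2dx,
\]
and put $E(t)=\sup_y\cE(y,t)$. Both $\cE$ and $\cD$ are radial in $y$. So they do not change if $\chi_\ve(\cdot-y)$ is replaced by $\phi_{\ve,y}$.

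\begin{lemma}\label{flux}
There is an absolute constant $C_1$ such that on $\R^2\times(0,T_*)$
\[
\big|(\p_t-\Delta_y)\cE+2\cD\big|\le C_1\big(\ve E(t)\big)^{1/2}\cD .
\]
\end{lemma}

\begin{proof}
Multiply the identity
\[
(\p_t-\Delta)|u|^2+2|\na u|^2+\na\cdot\big((|u|^2+2p)u\big)=0
\]
by $\chi_\ve(x'-R_\alpha y)$, integrate over $\Omega$, and average in $\alpha$. With $\phi=\phi_{\ve,y}$ this gives
\[
(\p_t-\Delta_y)\cE+2\cD=\int(|u|^2+2p)\,u\cdot\na\phi=:J .
\]
By \eqref{zero}, $u\cdot\na\phi=\tu\cdot\na\phi$ has zero vertical mean. So the vertical mean of $|u|^2+2p$ does not contribute, and
\[
J=\int(\operatorname{tr}f+2\tilde p)\,\tu\cdot\na\phi .
\]

Let $a_j$, $b_j$ and $d_j$ be the $L^2(Q_j)$ norms of $u$, $\tu$ and $\na u$. By \eqref{poin} and the Sobolev inequality on $Q_j$,
\[
b_j\le\min\{a_j,d_j\},\qquad\|\tu\|_{L^4(Q_j)}\ls d_j,\qquad\|\bar u\|_{L^4(Q_j)}\le\|u\|_{L^4(Q_j)}\ls a_j+d_j .
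\]
Hence $\|f\|_{L^2(Q_k)}\ls(a_k+d_k)d_k$ by \eqref{deff}. Put $n_j=\min\{1+|j|,1/\ve\}$. From \eqref{w1} and \eqref{w2} we have $|\na\phi|\ls\ve^2n_j\phi(j)$ on $Q_j$. Thus \eqref{pc} yields
\begin{align*}
|J|&\ls\sum_{j,k}e^{-|j-k|/10}\,\ve^2n_j\phi(j)\,b_j(a_k+d_k)d_k\\
&\le\sum_{j,k}e^{-|j-k|/10}\,\ve^2n_j\phi(j)\,\big(a_kd_jd_k+a_jd_k^2\big).
\end{align*}
Let $\Lambda=\sup_j\ve^2n_ja_j$. We have $n_j\le(1+|j-k|)n_k$ and $\phi(j)\le e^{|j-k|/20}\phi(k)$. Therefore
\[
|J|\ls\Lambda\sum_{j,k}(1+|j-k|)e^{-|j-k|/10}\phi(j)(d_j^2+d_k^2)\ls\Lambda\sum_j\phi(j)d_j^2\ls\Lambda\,\cD(y,t).
\]

It remains to bound $\Lambda$. Apply Lemma \ref{geom}(a) to $g=|u|$ with $n=n_j$. On $W$ we have $|x'-j|<\pi/\ve$, so $\chi_\ve(x'-j)\gtrsim\ve^2$ there. This gives
\begin{equation}\label{aj}
\ve^2n_ja_j^2\ls\cE(j,t)\le E(t).
\end{equation}
Hence $(\ve^2n_ja_j)^2\ls\ve^2n_jE(t)\le\ve E(t)$, and the lemma follows.
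\end{proof}

By \eqref{w1}, $E(0)\le C_2M^2$ with an absolute constant $C_2$. We now fix
\[
\ve=\min\big\{1/20,\ (2C_1^2C_2M^2)^{-1}\big\}.
\]

\begin{proposition}\label{sub}
On $\R^2\times(0,T_*)$ we have $(\p_t-\Delta_y)\cE+\cD\le0$ and
\begin{equation}\label{subheat}
\cE(t)+\int_0^te^{(t-s)\Delta}\cD(s)\,ds\le e^{t\Delta}\cE(0)\le C_2M^2 .
\end{equation}
Moreover $\|u(t)\|_{\ul}\ls M^3$.
\end{proposition}

\begin{proof}
By Proposition \ref{local}(b), $E$ is continuous on $(0,T_*)$. By \eqref{mild}, $\|u(t)-e^{t\Delta}u_0\|_\infty\to0$ as $t\to0$. Since $|e^{t\Delta}u_0|^2\le e^{t\Delta}|u_0|^2$, it follows that $\limsup_{t\to0}E(t)\le E(0)$. Also $\cE(t)\to\cE(0)$ pointwise and boundedly.

Let $(0,T)\subset(0,T_*)$ be the largest interval on which $E\le2C_2M^2$. Then $T>0$. On this interval $C_1(\ve E)^{1/2}\le1$, so Lemma \ref{flux} gives the differential inequality. Apply Duhamel's formula to the bounded function $\cE$ from a time $t_0>0$, and let $t_0\to0$. This gives \eqref{subheat} on $(0,T)$. In particular $E\le C_2M^2$ there, and $T=T_*$ by continuity. Finally \eqref{aj} gives $a_j^2\ls\ve^{-2}M^2\ls M^6$.
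\end{proof}

\subsection{Boundedness of $u$}

We claim that $\min\{1,\sqrt t\}\|u(t)\|_\infty\le C_M$ on $(0,T_*)$. Suppose not. Then there are helical mild solutions $u_n$, with bounded data satisfying $\|u_n(0)\|_{\ul}\le M$, and times $T_n$ below their maximal times, such that
\[
H_n=\sup_{0<t\le T_n}\min\{1,\sqrt t\}\|u_n(t)\|_\infty\to\infty .
\]
Each $H_n$ is finite. Choose $x_n$ and $t_n\le T_n$ so that $N_n=|u_n(x_n,t_n)|$ satisfies $\min\{1,\sqrt{t_n}\}N_n\ge H_n/2$. Then $N_n\to\infty$ and $t_nN_n^2\to\infty$. Moreover $|u_n|\le3N_n$ for $t_n/2\le t\le t_n$. Set
\[
v_n(y,s)=N_n^{-1}u_n\big(x_n+N_n^{-1}y,\ t_n+N_n^{-2}s\big).
\]
By Proposition \ref{local}(b), a subsequence converges with all derivatives, locally uniformly on $\R^3\times(-\infty,0]$. The limit $v$ and its derivatives are bounded, $v$ solves the Navier-Stokes equations with some pressure $q$, and $|v(0,0)|=1$.

By Lemma \ref{geom}(b) and Proposition \ref{sub}, for $R\le N_n$,
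\[
\int_{B(0,R)}|v_n|^2dy=N_n\int_{B(x_n,R/N_n)}|u_n|^2dx\ls M^6R .
\]
Hence
\begin{equation}\label{morrey}
\int_{B(0,R)}|v(y,s)|^2dy\ls M^6R\qquad\text{for all }R>0,\ s\le0 .
\end{equation}
Differentiating \eqref{hel} in $\alpha$ gives $\xi\cdot\na u_n=e_z\times u_n$, where $\xi(x)=e_z\times x+e_z$. In the new variables this reads
\[
\xi(x_n)\cdot\na v_n=N_n^{-1}\big(e_z\times v_n-(e_z\times y)\cdot\na v_n\big).
\]
Since $|\xi|\ge1$, the limit $v$ is constant in the direction of any limit point of $\xi(x_n)/|\xi(x_n)|$. Rotate the coordinates so that $\p_3v=0$.

Now $(v^1,v^2)$ is a bounded solution of the planar Navier-Stokes equations on $\R^2\times(-\infty,0)$. By \cite[Theorem 5.1]{KNSS}, every such solution depends on time only. So $(v^1,v^2)=0$ by \eqref{morrey}. The third component then satisfies $(\p_s-\Delta)v^3=-\p_3q$, and $\na\p_3q=\p_3\na q=0$. Thus $\na v^3$ is a bounded ancient solution of the heat equation, and so it is constant. By \eqref{morrey} again, $v^3=0$. This contradicts $|v(0,0)|=1$ and proves the claim.

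By Proposition \ref{local}(a), $T_*=\infty$ and \eqref{main} holds. The last assertion of the theorem follows from \eqref{main} and the short time bound in Proposition \ref{local}(a). Theorem \ref{th1} is proved. \qed

\medskip
We record one more consequence of \eqref{subheat}:
\begin{equation}\label{diss}
\sup_{y\in\R^2}\int_0^t\int_{B'(y,\sqrt t)\times\T}|\na u|^2\,dx\,ds\le C_M\,t,\qquad t\ge1 .
\end{equation}
To see this, use \eqref{subheat} at time $2t$ and keep only $s\in(0,t)$. The weight $\chi_\ve$ has mass $\gtrsim\ve^2$ in the unit disc. Hence $e^{(2t-s)\Delta}\chi_\ve\gtrsim\ve^2/t$ on $B'(0,\sqrt t)$, and \eqref{diss} follows.

\section{Proof of Theorem \ref{th2}}

\subsection{Existence}

The fields $u_{0,n}=e^{\Delta/n}u_0$ are bounded, helical and divergence free. They satisfy $\|u_{0,n}\|_{\ul}\le2M$ and converge to $u_0$ in $L^2_{loc}$. Let $u_n$ be the solutions given by Theorem \ref{th1}. By \eqref{main} and Proposition \ref{local}(b), a subsequence converges with all derivatives, locally uniformly on $\R^3\times(0,\infty)$. The limit $u$ is helical and satisfies \eqref{main}, with larger constants. It satisfies (i) by dominated convergence in the integral equation.

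We check the initial condition. If $\psi\in C_c^\infty(\R^3)$ and $\tau\le1$, then
\[
|K(\tau)|*|\psi|\le C_\psi\tau^{-1/2}(1+|x|)^{-4}.
\]
So \eqref{mild} and the first bound in \eqref{main} give
\[
\Big|\int_{\R^3}\big(u_n(t)-e^{t\Delta}u_{0,n}\big)\psi\,dx\Big|\le C_\psi M^6\sqrt t,\qquad t\le1 .
\]
Thus $u(t)\to u_0$ in distributions as $t\to0$.

Let $\ve$ be the parameter of Proposition \ref{sub} for the bound $2M$. That proposition and \eqref{w1} give $\p_t\cE\le\Delta_y\cE\le\cE$ for each $u_n$. Letting $n\to\infty$, we obtain
\[
\int\chi_\ve|u(t)|^2\le e^t\int\chi_\ve|u_0|^2 .
\]
Therefore $u(t)\to u_0$ weakly in $L^2(\Omega,\chi_\ve dx)$, and the upper limit of the norms is at most the norm of $u_0$. So the convergence is strong, and (ii) holds.

\subsection{Uniqueness}

Let $u$ and $v$ be helical fields satisfying (i) and (ii) with the same datum. In this subsection $C$ may depend on their bounds in (ii). Apply \eqref{main} and \eqref{diss} from the initial time $t_0$, and let $t_0\to0$. Since $A_\rho$ is covered by $\ls1+\rho$ cells, we get
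\begin{equation}\label{ub}
\|u(t)\|_\infty+\|v(t)\|_\infty\le Ct^{-1/2}\quad(0<t\le1),\qquad
\int_0^1\int_{A_\rho}|\na u|^2\le C(1+\rho).
\end{equation}
Let $w=u-v$, and let $q$ be the difference of the pressures. Then
\[
\p_tw-\Delta w+v\cdot\na w+w\cdot\na u+\na q=0 .
\]
Take $\zeta=\min\{1,(2-|r-\rho|)_+\}$, and put
\[
Y(t)=\|w(t)\|_{\ul}^2,\qquad Y_\rho(t)=(1+\rho)^{-1}\|\zeta w(t)\|_2^2 .
\]
Lemma \ref{geom}(a) with $n=1+|j|$ gives $Y\le2\sup_\rho Y_\rho$. By \eqref{pc} and \eqref{ub}, $\|\tilde q\|_{\ul}\le Ct^{-1/2}Y^{1/2}$.

Test the equation with $\zeta^2w$. Since $\zeta$ is radial, \eqref{zero} removes $\bar q$, and we obtain
\[
\frac12\frac d{dt}\|\zeta w\|_2^2+\|\na(\zeta w)\|_2^2
=\int\Big(|w|^2|\na\zeta|^2+\zeta\,(|w|^2v+2\tilde qw)\cdot\na\zeta\Big)-\int\zeta^2(w\cdot\na u)\cdot w .
\]
For $t\le1$ the first integral is at most $C(1+\rho)t^{-1/2}Y$. By Lemma \ref{geom}(c) with $g=\zeta|w|$, the second is bounded in absolute value by
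\[
\|\zeta w\|_4^2\|\na u\|_{L^2(A_\rho)}\le\|\zeta w\|_{H^1(\Omega)}^2+\frac C{1+\rho}\|\na u\|_{L^2(A_\rho)}^2\|\zeta w\|_2^2 .
\]
Hence
\[
Y_\rho'\le C\Big(1+\frac{\|\na u\|_{L^2(A_\rho)}^2}{1+\rho}\Big)Y_\rho+Ct^{-1/2}Y .
\]
By \eqref{ub}, the integral over $(0,1)$ of the coefficient of $Y_\rho$ is bounded independently of $\rho$. By (ii), $Y_\rho(t)\to0$ as $t\to0$ for each $\rho$. We apply Gronwall's inequality and then take the supremum in $\rho$. This gives
\[
Y(t)\le C\int_0^ts^{-1/2}Y(s)\,ds,\qquad0<t\le1 .
\]
Since $Y$ is bounded, it vanishes on $(0,1]$. Uniqueness of mild solutions gives $u=v$ for later times. \qed

\section{Proof of Theorem \ref{th3}}

The constants in \eqref{relax} depend on the datum only through $M$. By the construction in Section 3.1, we may therefore assume that $u_0$ is bounded. Put
\[
U=e^{t\Delta}\bar u_0,\qquad w=u-U,\qquad\Phi=\overline{|\tu|^2}.
\]
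The field $U$ is helical, divergence free and independent of $z$. So it has the form \eqref{zero}, and $\tilde w=\tu$. By Theorem \ref{th1} and the heat kernel bounds, there is $N=N(M)\ge1$ such that
\begin{equation}\label{N}
\|u(t)\|_\infty+\|U(t)\|_\infty+\sqrt t\,\|\na U(t)\|_\infty\le N,\qquad t\ge1 .
\end{equation}
Every spatial derivative of $u$ and $U$ is also bounded for $t\ge1$, in terms of $M$ and its order. We will use the following inequality, obtained by Sobolev embedding and interpolation on each cell:
\begin{equation}\label{interp}
\|g\|_{W^{1,\infty}}\le C_k\|g\|_{\ul}^{1-3/k}\|g\|_{W^{k,\infty}}^{3/k},\qquad k\ge4 .
\end{equation}

\subsection{The equation for the mean flow}

\begin{lemma}\label{mean}
For $t>0$,
\begin{equation}\label{duh}
\bar w(t)=-\int_0^tK(t-s)*\overline{\tu\otimes\tu}\,(s)\,ds,
\end{equation}
and hence
\begin{equation}\label{duh2}
|\bar w(x',t)|\ls\int_0^t\int_{\R^2}\frac{\Phi(y,s)}{(|x'-y|+\sqrt{t-s})^3}\,dy\,ds .
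\end{equation}
For $t\ge1$,
\begin{equation}\label{L1}
\sup_{y_0\in\R^2}\int_0^t\int_{B'(y_0,\sqrt t)}\big(|\bar w|+\Phi\big)\,dx'ds\le C_M\,t^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Vertical averaging commutes with the convolutions in \eqref{mild}, and $\overline{u\otimes u}=\bar u\otimes\bar u+\overline{\tu\otimes\tu}$. So for \eqref{duh} we must show that $V(\tau)=K(\tau)*(\bar u\otimes\bar u)(s)$ vanishes for all $s,\tau>0$.

By \eqref{zero}, $\bar u\cdot\na\bar u=-r^{-1}(\bar u^\theta)^2e_r$ is a gradient. Thus $V(\tau)$ is bounded, divergence free and curl free, so it is constant in space. The identity $V(\tau+\tau')=e^{\tau'\Delta}V(\tau)$ shows that this constant does not depend on $\tau$. It is $O(\tau^{-1/2})$ as $\tau\to\infty$, so it is zero. This proves \eqref{duh}. Integrating the bound for $K$ in the vertical variable gives \eqref{duh2}.

By \eqref{poin} and \eqref{diss}, the integral of $\Phi$ over $B'(y,\sqrt t)\times(0,t)$ is at most $C_Mt$ for every $y$. Also
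\[
\int_0^t\int_{B'(y_0,\sqrt t)}\frac{dx'\,d\tau}{(|x'-y|+\sqrt\tau)^3}\ls\sqrt t\,\Big(1+\frac{|y-y_0|}{\sqrt t}\Big)^{-3}.
\]
Integrate \eqref{duh2}, and divide the $y$ plane into squares of side $\sqrt t$. Since $\sum_{j\in\Z^2}(1+|j|)^{-3}<\infty$, we obtain \eqref{L1}.
\end{proof}

\subsection{Decay of $u-U$ in local energy: $\|u-U\|_{\ul}\le C_Mt^{-1/4}$}

Estimate \eqref{L1} says that $w$ is small on average over large cylinders. To make this uniform in space, we show that the averaged energy of $w$ is also a subsolution.

We have $U\cdot\na U=-\na P$ with $P=P(r,t)$. Hence
\[
\p_tw-\Delta w+u\cdot\na w+w\cdot\na U+\na(p-P)=0 .
\]
Let $0<\eta\le1/20$, and put $h(y,t)=\int\chi_\eta(x'-y)|w|^2dx$ and $\phi=\phi_{\eta,y}$. The function $h$ is radial in $y$, and $u\cdot\na\phi=w\cdot\na\phi=\tu\cdot\na\phi$. As in Lemma \ref{flux},
\begin{equation}\label{rel}
(\p_t-\Delta_y)h+2\int\phi|\na w|^2=\int\big((|w|^2)^\sim+2\tilde p\big)\,\tu\cdot\na\phi-2\int\phi\,(w\cdot\na U)\cdot w .
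\end{equation}

Let $t\ge1$. For each $x'$, the $L^2(\T)$ norms of $(|w|^2)^\sim$ and $f$ are $\ls N\|\tu\|_{L^2(\T)}$. By \eqref{w1}, and by \eqref{pw} with $m=\phi^{1/2}$, the first integral on the right of \eqref{rel} is $\ls\eta N\int\phi|\tu|^2$.

For the second integral, note that every vector $a$ satisfies
\[
(a\cdot\na U)\cdot a=a^r\Big[\Big(\p_rU^\theta-\frac{U^\theta}r\Big)a^\theta+\p_rU^z\,a^z\Big].
\]
This vanishes for $a=\bar w$, because $\bar w^r=0$. The terms linear in $\tu$ have zero vertical mean. So the second integral equals $\int\phi\,(\tu\cdot\na U)\cdot\tu$.

By \eqref{poin}, $\int\phi|\tu|^2\le\int\phi|\na w|^2$. Together with \eqref{N}, this bounds the right side of \eqref{rel} by $CN(\eta+t^{-1/2})\int\phi|\na w|^2$. We can therefore fix $\eta$ and $T_1\ge1$, depending only on $M$, so that
\[
(\p_t-\Delta_y)h\le0\qquad\text{for }t\ge T_1 .
\]

Let $t\ge2T_1$ and $t/2\le s\le3t/4$. Since $h$ is bounded, $h(t)\le e^{(t-s)\Delta}h(s)$. Also
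\[
e^{(t-s)\Delta}\chi_\eta(x')\ls t^{-1}e^{-\eta|x'|/(2\sqrt t)},
\]
because the heat kernel obeys this bound and $\int_{\R^2}\chi_\eta e^{\eta|x'|/2}dx'\ls1$. Finally $\overline{|w|^2}=|\bar w|^2+\Phi\le N|\bar w|+\Phi$. Average in $s$, divide the plane into squares of side $\sqrt t$, and use \eqref{L1}. We find
\[
\sup_yh(y,t)\le C_M\,t^{-2}\,t^{3/2}.
\]
Thus $\|w(t)\|_{\ul}\le C_Mt^{-1/4}$. By \eqref{interp} with $k=6$ and \eqref{N},
\begin{equation}\label{grad}
\|\na u(t)\|_\infty\le C_M\,t^{-1/8},\qquad t\ge1 .
\end{equation}

\subsection{Exponential decay of $\tu$}

Now let $\chi=\chi_\eta(\cdot-y)$, with a new $\eta\le1/20$, and put $g(y,t)=\int\chi|\tu|^2dx$. Test \eqref{NS} with $\chi\tu$. This field has zero vertical mean, and $\na\cdot\tu=0$. We get
\[
\frac12\p_tg+\int\chi|\na\tu|^2=\frac12\int|\tu|^2(\Delta\chi+u\cdot\na\chi)+\int\tilde p\,\tu\cdot\na\chi-\int\chi\,(\tu\cdot\na\bar u)\cdot\tu .
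\]
By \eqref{poin}, \eqref{pw} and \eqref{w1}, for all $t>0$,
\begin{equation}\label{g}
\frac12\p_tg+g\le\Big(C\eta\big(1+\|u(t)\|_\infty\big)+\|\na u(t)\|_\infty\Big)g .
\end{equation}

Given $\lambda<1$, choose $\mu\in(\lambda,1)$. By \eqref{N} and \eqref{grad}, there are $\eta$ and $T_2\ge1$, depending only on $M$ and $\mu$, such that the coefficient on the right is at most $1-\mu$ for $t\ge T_2$. Hence $\|\tu(t)\|_{\ul}\le C_{M,\mu}e^{-\mu t}$. Taking $k$ large in \eqref{interp}, we conclude that
\begin{equation}\label{exp}
\|\tu(t)\|_{W^{1,\infty}}\le C_{M,\lambda}\,e^{-\lambda t},\qquad t\ge1 .
\end{equation}

\subsection{Decay of $u-U$ and $\na u$: $|u-U|+|\na u|\le C_Mt^{-1/2}$}

It is enough to consider $t\ge2$. In \eqref{duh2} we use the first bound of \eqref{main} for $s\le1$, and \eqref{exp} with $\lambda=1/2$ for $s\ge1$. This gives
\[
\|\bar w(t)\|_\infty\le C_M\int_0^t(t-s)^{-1/2}e^{-s}ds\le C_M\,t^{-1/2}.
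\]
Formula \eqref{duh}, started at time $1$, reads
\[
\bar u(t)=e^{(t-1)\Delta}\bar u(1)-\int_1^tK(t-s)*\overline{\tu\otimes\tu}\,(s)\,ds .
\]
Differentiate it, placing the derivative on the heat kernel in the first term and on $\tu\otimes\tu$ in the second. By \eqref{N} and \eqref{exp}, $\|\na\bar u(t)\|_\infty\le C_Mt^{-1/2}$. Since $u-U=\bar w+\tu$ and $\na u=\na\bar u+\na\tu$, Theorem \ref{th3} follows. \qed

\section{Proof of Theorem \ref{th4}}

In this section $C$ may depend on $\|u_0\|_\infty$.

\subsection{The pointwise bound}

By Theorems \ref{th1} and \ref{th3} and Proposition \ref{local}(b), for all $t>0$,
\[
\|u(t)\|_\infty\le C,\qquad\|\na u(t)\|_\infty\le Ct^{-1/2},\qquad\|\tu(t)\|_\infty\le Ce^{-3t/4}.
\]
Fix $\eta$ so small that \eqref{g} becomes $\p_tg\le(-\frac32+Ct^{-1/2})g$. Integration from $t=0$ gives
\begin{equation}\label{g2}
g(y,s)\le Ce^{-s}g(y,0),\qquad y\in\R^2,\ s\ge0 .
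\end{equation}

Let $k_t(x')=(|x'|+\sqrt t)^{-3}$ with $t\ge1$. Since $k_t(x'-y)\le(1+|y|)^3k_t(x')$, we have $C^{-1}k_t\le k_t*\chi_\eta\le Ck_t$. Also $g=2\pi\,\chi_\eta*\Phi$. So \eqref{g2} implies
\[
k_t*\Phi(s)\le Ce^{-s}\,k_t*\Phi(0).
\]
Split the integral in \eqref{duh2} at $s=t/2$. Then
\begin{align*}
|\bar w(t)|&\le C\int_0^{t/2}k_t*\Phi(s)\,ds+C\int_{t/2}^t(t-s)^{-1/2}e^{-3s/2}ds\\
&\le C\,k_t*\Phi(0)+Ce^{-t/2}.
\end{align*}
Adding the bound for $\tu$ gives \eqref{pointwise}.

\subsection{Convergence to the Lamb-Oseen vortex}

Assume $\omega_0\in L^1(\Omega)$. Since $\tilde\omega_0$ has zero vertical mean,
\[
\|\na e^{\tau\Delta}\tilde\omega_0\|_1\ls\tau^{-1/2}\|e^{\tau\Delta/2}\tilde\omega_0\|_1\ls\tau^{-1/2}e^{-\tau/2}\|\omega_0\|_1 .
\]
We have $-\Delta\tu_0=\curl\tilde\omega_0$, and $e^{\tau\Delta}\tu_0\to0$ uniformly as $\tau\to\infty$. Hence
\[
\tu_0=\int_0^\infty\curl e^{\tau\Delta}\tilde\omega_0\,d\tau\in L^1(\Omega).
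\]
As $\tu_0$ is also bounded, it lies in $L^2(\Omega)$. So the right side of \eqref{pointwise} is $O(t^{-3/2})$.

Write $\bar u_0=a(r)e_\theta+b(r)e_z$. Then $\bar\omega_0=-b'e_\theta+r^{-1}(ra)'e_z\in L^1(\R^2)$. It follows that $2\pi ra(r)\to\Gamma$ as $r\to\infty$. It also follows that $b$ has a limit $c$, with
\[
r|b(r)-c|\le\int_r^\infty|b'(s)|\,s\,ds\to0 .
\]
Thus
\[
\bar u_0=ce_z+\frac\Gamma{2\pi r}e_\theta+\varrho,
\]
where $r|\varrho|$ is bounded and tends to $0$ as $r\to\infty$. The heat flow of the first two terms is the field subtracted from $u(t)$ in \eqref{oseen}. For the last term and any $R>0$,
\[
\sqrt t\,\|e^{t\Delta}\varrho\|_\infty\ls\frac R{\sqrt t}\,\sup_{r>0}r|\varrho|+\sup_{r>R}r|\varrho| .
\]
Letting $t\to\infty$ and then $R\to\infty$, we obtain \eqref{oseen}. \qed

\section*{Appendix}

Here we prove Lemma \ref{geom}.

\medskip
\noindent{\bf Part (a).} For $j=0$ we have $n=1$ and $Q_0\subset W\times\T$. Let $j\ne0$, and consider the unit discs centered at $R_{l\pi/|j|}\,j$ for $0\le l\le\lfloor n\rfloor-1$. The arc between two centers has length between $\pi$ and $\pi|j|$, so its chord has length at least $2$. Hence the discs are disjoint. They lie in $W$, and there are at least $n/2$ of them. The radial function $\overline{g^2}$ has the same integral over each disc, and the first disc contains the base of $Q_j$. This proves (a).

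\medskip
\noindent{\bf Part (b).} Parametrize the orbit $\{S_\alpha x\}$ by arc length as $\gamma(s)$, with $\gamma(0)=x$. Its curvature is $r/(1+r^2)\le1/2$. So $|\gamma(s)-\gamma(s')|\ge\frac34|s-s'|$ when $|s-s'|\le1$. The balls $B(\gamma(3\rho l),\rho)$, for integers $0\le l\le1/(3\rho)$, are therefore disjoint. They lie in $B(x,2)$, and there are at least $1/(3\rho)$ of them. The integral of $g^2$ is the same over each ball. Since $\int_{B(x,2)}g^2\ls\|g\|_{\ul}^2$, (b) follows.

\medskip
\noindent{\bf Part (c).} Let $\rho\le4$. The functions $g(\cdot,z)$ are rotations of $g(\cdot,0)$. So the claim follows from Ladyzhenskaya's inequality in $\R^2$, applied to $g(\cdot,0)$.

Let $\rho>4$. In cylindrical coordinates $g(r,\theta,z)=G(r,z-\theta)$, where $G$ is defined on $\Sigma=(\rho-2,\rho+2)\times\T$. On $\Sigma$ we have $\rho/2\le r\le3\rho/2$, and Ladyzhenskaya's inequality holds there with an absolute constant. Thus
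\[
\|g\|_4^4\ls\rho\,\|G\|_{L^4(\Sigma)}^4\ls\rho\,\|G\|_{L^2(\Sigma)}^2\|G\|_{H^1(\Sigma)}^2\ls\rho^{-1}\|g\|_2^2\|g\|_{H^1(\Omega)}^2 .
\]
This proves (c). \qed

\end{document}
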